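\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\P{{\mathcal P}}
\def\V{{\mathcal V}}
\def\dd{{\mathfrak d}}
\def\dg{{\mathfrak g}}
\def\dm{{\mathfrak m}}
\def\dn{{\mathfrak n}}
\def\ds{{\mathfrak s}}
\def\dU{{\mathfrak U}}
\def\bC{{\mathbb C}}
\def\bN{{\mathbb N}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\ep{\epsilon}
\def\om{\omega}
\def\ot{\otimes}
\def\oh{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SQ}{SQ}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\title[Long extensions of tensor density modules]{Long extensions of tensor density modules and pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

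\begin{abstract}
We study modules composed of tensor density modules $\F_w$, $2w\notin\bZ$, over the vector fields on the line and the contact vector fields on the superline. We complete the 2-parameter family of pseudodifferential operator modules to a projective plane and show that it governs all long extensions with bounded multiplicities. Every finitely generated module with bounded multiplicities has a finite filtration by tensor density modules and submodules of members of the family. Every sufficiently long connected module with the composition series of a pseudodifferential subquotient belongs to the family, except possibly over finitely many points of the plane. Every sufficiently long non-isotypic uniserial module over the line is a subquotient of a self-adjoint member of the family, and over the superline there are no such modules.
\end{abstract}

\maketitle

\section{Introduction}

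Let $\V$ be the Lie algebra of polynomial vector fields on $\bR$, and let $\K$ be the Lie superalgebra of polynomial contact vector fields on $\bR^{1|1}$. Each has a family of {\em tensor density modules\/} $\F_w$, $w\in\bC$, and these have many extensions. Examples of every length occur as subquotients of the module $\Psi_{\lambda,\mu}$ of pseudodifferential operators from $\F_\lambda$ to $\F_\mu$. The equivalences among these examples were studied by Lecomte and Ovsienko \cite{LO99} and by Conley and Larsen \cite{CL15} for $\V$, and by Conley \cite{Co13} for $\K$.

Behind this work lies the question of how much of the extension theory the operator modules account for. Over $\V$, the extensions of length~2 were found by Feigin and Fuchs \cite{FF80} and the uniserial ones of length~3 by Conley \cite{Co01}, who realized most of them by pseudodifferential operators \cite{Co05}. The classification of uniserial extensions is Problem~5 of \cite{Co09b}, where one also finds Mathieu's question: which of them are subquotients of the $\Psi_{\lambda,\mu}$? O'Dell \cite{OD18} treated the non-resonant ones up to length~6, and found evidence that longer ones come from modules of infinite length. Over $\K$, short extensions are studied in \cite{Co09a}, where no uniserial subquotient of length $\ge5$ could be found. A related classification, of graded thread modules over the positive part of $\V$, is due to Millionshchikov \cite{Mi17}.

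Here we treat large lengths, over both algebras, for weights $w$ with $2w\notin\bZ$. In the coordinates of \cite{CL15, Co13} the operator modules are parametrized by the $(\gamma,\delta)$-plane. We add a line at infinity and obtain modules $\P(\om)$ parametrized by a projective plane. Our results say that long extensions come from these modules, although no operator realization is assumed.

Theorem~\ref{structure} describes all finitely generated modules with bounded composition multiplicities in terms of the $\P(\om)$. Theorem~\ref{Loewy} shows that, for bounded multiplicities, large Loewy length forces a long pseudodifferential subquotient. Theorem~\ref{rigid} is a converse to \cite{CL15,Co13}: away from finitely many parameter values, the completed family contains {\em every\/} long connected module with the composition series considered there. Theorem~\ref{uniserial} answers Mathieu's question in large length, and shows that over $\K$ the non-isotypic uniserial modules have bounded length. The length thresholds come from a compactness argument and are not explicit.

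We do not solve the cup equations on which the earlier classifications rest. The key step is to show that all modules with multiplicities at most~$m$ satisfy a common identity, whatever their length. For this we make quantitative a method of Feigin, Kanel-Belov, and Khoroshkin \cite{FKK26}. The identity generalizes the differentiator identity of Billig and Futorny \cite{BF16}, and a several-point version of their covering construction then realizes the modules on a configuration space of points of the line. A growth estimate shows that there are at most two points. These turn out to be the two arguments of an integral kernel.

Section~\ref{Dfns} fixes notation. In Section~\ref{Family} we construct the modules $\P(\om)$ and describe their duals and submodules. The main results are stated in Sections~\ref{Infinite} and~\ref{Long} and proven in Section~\ref{Proofs}. Section~\ref{Remarks} discusses the cases left open.

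\section{Definitions} \label{Dfns}

We write $\bN$ for the non-negative integers. Throughout, $\dg$ is either $\V$ or $\K$, and $\ep$ is $1$ or $\oh$, respectively. Formulas are written for $\K$; for $\V$, delete everything odd.

\subsection{Vector fields and tensor densities}

Put $D:=\partial_\xi+\xi\partial_x$ and $\overline D:=\partial_\xi-\xi\partial_x$. Then $\K$ consists of the fields $X_F:=F\partial_x+\oh D(F)\overline D$ with $F\in\bC[x,\xi]$, and its even part is $\V$. The elements $e_k:=X_{x^{k+1}}$ and $g_r:=x^{r+1/2}D$ form a basis, with
\[
[e_j,e_k]=(k-j)e_{j+k},\qquad [e_k,g_r]=(r-\oh k)g_{k+r},\qquad [g_r,g_s]=2e_{r+s}.
\]
We abbreviate $g_{1/2}$ to $g$. The {\em projective subalgebra\/} $\ds$ is spanned by $e_0$, $e_{\pm1}$, and $g_{\pm1/2}$. Weights are eigenvalues of $e_0$, and {\em lowest weight vectors\/} are weight vectors killed by $e_{-1}$ and $g_{-1/2}$.

The module $\F_w$ is $\bC[x,\xi]$, with $X_F$ acting by $X_F+w\,\partial_x(F)$. When $\V$-modules are specifically intended we write $F_w$. Thus the $\K$-module $\F_w$ restricts to $F_w\oplus F_{w+1/2}$. The adjoint module is $\F_{-1}$.

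\subsection{The categories}

Fix $n\in\bC$ with $2n\notin\bZ$, and order $n+\ep\bZ$ in the obvious way. Let $\C_n$ be the category of $\dg$-modules on which $e_{-1}$ is locally nilpotent and $e_0$ is semisimple with weights in $n+\ep\bZ$, vectors of weight $w$ having parity $2(w-n)$. Morphisms are even, and $\Hom$ and $\Ext^1$ without subscripts refer to $\C_n$. We give $\F_w$ the parity which places it in $\C_n$. Every indecomposable finite length weight module composed of tensor density modules with $2w\notin\bZ$, in any parities, lies in some $\C_n$.

Since $2n\notin\bZ$, the Verma modules of $\ds$ with lowest weights in $n+\ep\bZ$ are irreducible and have no extensions in the category of weight modules. Hence each $M$ in $\C_n$ is, under $\ds$, a direct sum of modules $\F_w$. Let $m_w(M)$ be the multiplicity of $\F_w$, and call $\sup_w m_w(M)$ the {\em width\/} of $M$.

Let $M^a$ be the sum of the $\ds$-submodules $\F_w$ with $w\ge a$. By the PBW theorem it is a $\dg$-submodule. We call $M^a$ a {\em tail\/} of $M$, and
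\[
M^{[a,b)}:=M^a/M^b
\]
a {\em window.} As $\F_w$ is coinduced from its lowest weight space, $M^{[w,w+\ep)}$ is a sum of copies of $\F_w$ under $\dg$. Thus $m_w$ is a composition multiplicity.

A homogeneous translation invariant bilinear map of polynomial spaces is a bidifferential operator with constant coefficients. In particular, $\dg$ acts on a finite length module by matrix differential operators. For $\dg=\V$, the entry from $F_w$ to $F_{w+k}$ has order at most $k+1$.

The following lemma is due to Feigin and Fuchs \cite{FF80} for $\V$ (see also Section~2 of \cite{Co09b}), and to Conley \cite[Theorem~7.5]{Co09a} for $\K$.

\begin{lemma} \label{jumps}
If\/ $\Ext^1(\F_w,\F_{w'})\ne0$, then $w'-w$ is in $\{2,3,4,6\}$ for $\dg=\V$, and in $\{\frac32,2,\frac52,4\}$ for $\dg=\K$.
\end{lemma}

\noindent{\bf Definition.}
A module in $\C_n$ is {\em just infinite\/} if it is finitely generated and of infinite length, and each of its non-zero submodules contains a tail.

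\begin{lemma} \label{fg}
Let $M\in\C_n$ be finitely generated.
\begin{enumerate}
\item[(i)] A submodule $M'$ is finitely generated if\/ $\Ext^1(M/M',\F_w)=0$ for all large~$w$. In particular, the tails of $M$ are finitely generated.
\item[(ii)] If $M$ has infinite length, it has a just infinite quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight spaces of $M$ are finite dimensional, its weights are bounded below, and $\Hom(M,\F_w)=0$ for large $w$. So in~(i) there is an $a$ with $\Hom(M',\F_w)=0$ for $w\ge a$. The quotient of $M'$ by the submodule generated by its vectors of weight $<a$ is then zero, since otherwise it would map onto some $\F_w$ with $w\ge a$. The statement about tails follows from Lemma~\ref{jumps}. Because tails are finitely generated, Zorn's lemma gives a submodule maximal among those containing no tail, proving~(ii).
\end{proof}

\section{Kernels and dualities} \label{Family}

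\subsection{The completed family}

For $q\in\bC[x]$, let $\dg_q$ be the subalgebra of those $X_F$ with $F$ divisible by $q$. Modules induced from the analogous subalgebras of the Virasoro algebra were studied by Ondrus and Wiesner \cite{OW17}. For $q$ quadratic we have
\begin{equation} \label{derived}
[\V_q,\V_q]=\V_{q^2}\supseteq[\dg_{q,\rm odd},\dg_{q,\rm odd}].
\end{equation}
The 1-dimensional $\dg_q$-modules are therefore those of the 2-dimensional abelian quotient by the ideal $\dn_q:=\V_{q^2}\oplus\dg_{q,\rm odd}$.

A {\em parameter\/} $\om$ is a non-zero triple $(\sigma,\delta,\tau)\in\bC^3$, together with a parity if $\dg=\K$. It determines $q$ and a 1-dimensional $\dg_q$-module $\bC_\chi$ of that parity:
\[
q:=x^2-\tfrac14\tau,\qquad \chi(X_q):=\sigma,\qquad \chi(X_{xq}):=\oh(\delta+\ep\tau).
\]

\medbreak\noindent{\bf Definition.}
$\P(\om)$ is the largest submodule of the coinduced module $\Hom_{\dg_q}(\dU(\dg),\bC_\chi)$ lying in $\C_n$. We write $\phi:\P(\om)\to\bC_\chi$ for evaluation at~$1$. A weight $w$ has {\em type}~1 if vectors of weight $w$ have the parity of $\bC_\chi$, and {\em type}~0 otherwise.

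\medbreak
The dilations of $x$ carry $(\sigma,\delta,\tau)$ to $(t\sigma,t^2\delta,t^2\tau)$ and preserve the class of any weight module. So for each parity, $\P(\om)$ depends only on the point
\[
[\gamma:\delta:\tau]\in{\mathbb P}^2,\qquad \gamma:=3\sigma^2.
\]

\begin{lemma} \label{basic}
\begin{enumerate}
\item[(i)] $\Hom(M,\P(\om))=\Hom_{\dg_q}(M,\bC_\chi)$ for $M\in\C_n$.
\item[(ii)] Each $\F_w$ has multiplicity~$1$ in $\P(\om)$. Its lowest weight vector $v_w$ may be normalized by $\phi(v_w)=1$ in type~$1$, and by $\phi(gv_w)=1$ in type~$0$.
\item[(iii)] In the resulting $\ds$-decomposition, the matrix entries of the action are polynomials in $(\sigma,\delta,\tau)$ whose coefficients lie in $\bQ(n)$ and are regular for $2n\notin\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) is Frobenius reciprocity. Let $Z(w)\in\C_n$ be the module freely generated by a lowest weight vector $v$ of weight $w$. By PBW it is $\dU(\dg_q)$-free on $v$ and $gv$. Exactly one of these has the parity of $\bC_\chi$, so~(i) gives~(ii).

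For~(iii), decompose $Z(w)$ under $\ds$. This introduces only poles with $2w\in\bZ$. A lowest weight vector $uv$ of weight $w'$ maps to $v_{w'}$ times $\phi(uv_w)$ or $\phi(guv_w)$. These scalars are polynomial, being computed by the recursions
\begin{equation} \label{recursion}
\phi(e_{k+2}y)=\tfrac14\tau\phi(e_ky)+\chi(X_{x^{k+1}q})\phi(y),\qquad
\phi(g_{r+2}y)=\tfrac14\tau\phi(g_ry),
\end{equation}
together with $\chi(X_{x^{j+2}q})=\frac14\tau\chi(X_{x^jq})$.
\end{proof}

\subsection{Pseudodifferential operators} \label{kernels}

Suppose that $\tau=t^2\ne0$. Then
\begin{equation} \label{ab}
\chi(X_f)=\alpha f'(\oh t)+\beta f'(-\oh t)
\end{equation}
for unique $\alpha$ and $\beta$. The action of $\dg$ on $\F_\alpha\ot\F_\beta$ extends to the space of {\em kernels\/}
\[
\textstyle\sum_{s\in s_0+\bZ}\,(x-y)^s\,\bC[x,\xi,y,\eta].
\]
Its lowest weight vectors are the multiples of
\begin{equation} \label{lwv}
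(\zeta/t)^s\quad\mbox{and}\quad(\zeta/t)^s(\xi-\eta)/t,\qquad\mbox{where }\zeta:=x-y+\xi\eta.
\end{equation}
Choose $s_0$ and the parity so that this space is in $\C_n$ and evaluation at $(\oh t,0,-\oh t,0)$ is an even map to $\bC_\chi$. The induced map to $\P(\om)$ carries the vectors~(\ref{lwv}) to the $v_w$, so it is an equivalence.

Take $t=1$ and $(\alpha,\beta)=(\mu,\ep-\lambda)$. Then
\[
\gamma=3(\lambda+\mu-\ep)^2,\qquad\delta=\mu-\lambda,
\]
as in \cite{CL15,Co13}. Send $\partial_x^z$ to $(x-y)^{-z-1}/\Gamma(-z)$, and operators in $\xi$ to their Berezin kernels. This turns left composition with a differential operator into its action in $(x,\xi)$, and right composition into the action of its formal adjoint in $(y,\eta)$. It is therefore a $\dg$-map from the finite sums in $\Psi_{\lambda,\mu}$ to the kernels.

The map is bijective if the exponents $z$ are not integers. If they are, its kernel is the module of differential operators, and so is its cokernel, by Cauchy's formula. Thus, up to parity, $\P(\om)^{[n,n+l\ep)}$ is the module $\SQ^{\delta-n,\,p,\,l}_{\lambda,\mu}$ of \cite{Co13}, where $p$ is the type of $n$, or its analog in \cite{CL15}. The one exception is a subquotient with both differential and negative order symbols. It is the direct sum of two parts, whereas our window is an extension of one part by the other. By Lemma~\ref{basic}(iii), all windows of all $\P(\om)$ are limits of pseudodifferential subquotients.

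\subsection{Duality}

Let $M\in\C_n$ have finite length. Replacing the matrix differential operators by which $\dg$ acts by the negatives of their formal adjoints gives a module $M^\vee\in\C_{-n}$. Morphisms are constant matrices in the $\ds$-decompositions, so $M\mapsto M^\vee$ is an exact contravariant equivalence, and $\F_w^\vee=\F_{\ep-w}$. The next lemma extends the Adler trace duality (see Section~3 of \cite{Co13}) to all parameters.

\begin{lemma} \label{dual}
The dual of $\P(\om)^{[a,b)}$ is $\P(\om^\vee)^{[2\ep-b,\,2\ep-a)}$, where $\om^\vee$ is $(-\sigma,-\delta,\tau)$ with a suitable parity.
\end{lemma}

\begin{proof}
First let $\tau\ne0$. Then $\om^\vee$ corresponds to $(\ep-\alpha,\ep-\beta)$. Multiply two kernels, integrate over $\eta$, and take the residue at $y=x$. This gives a $\dg$-map $\P(\om)\ot\P(\om^\vee)\to\F_\ep$. Its component on $\F_w\ot\F_{w'}$ is bidifferential, and by homogeneity it is zero for $w+w'>\ep$. Integration by parts therefore gives a $\dg$-map from the second window to the dual of the first.

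Being an $\ds$-map, it is diagonal. By~(\ref{lwv}) its diagonal entries are, up to a common non-zero factor, signs depending only on parities. So a fixed diagonal matrix of signs intertwines the two actions whenever $\tau\ne0$. By Lemma~\ref{basic}(iii) it does so at $\tau=0$ also.
\end{proof}

\subsection{Submodules}

In the lowest degrees $r>0$ in which $Z(w)$ has a lowest weight vector $u_rv$, that vector is unique up to a scalar. Define $B_r$ by $u_rv_w=B_rv_{w+r}$. For $\V$ one finds
\begin{align*}
u_2&=3e_1^2-(4w+2)e_2,\\
u_3&=e_1^3-2(w+1)e_1e_2+(w+1)(w+2)e_3,
\end{align*}
and~(\ref{recursion}) gives
\[
B_2=3\sigma^2-(2w+1)\delta-(w^2+w+1)\tau,\qquad
B_3=\sigma\bigl(\sigma^2-(w+1)\delta-\tau\bigr).
\]
For $\K$ one finds
\begin{align*}
u_{3/2}&=g^3-(w+\oh)g_{3/2},\\
u_2&=3g^4+3gg_{3/2}-(4w+6)e_2,\\
u_{5/2}&=3g^5-(w+1)\bigl(3g^2g_{3/2}+2ge_2-2(w+2)g_{5/2}\bigr),
\end{align*}
and, with the type of $w$ as a superscript,
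\begin{align*}
B^0_{3/2}&=\sigma, & B^1_{3/2}&=\sigma^2-(w+\oh)\delta-\tfrac14\tau,\\
B^0_2&=3\sigma^2-(w+\tfrac32)\bigl(2\delta+(w+\oh)\tau\bigr), &
B^1_2&=3\sigma^2-w\bigl(2\delta+(w+1)\tau\bigr),\\
B^0_{5/2}&=3\sigma^2-(w+1)\delta-\tfrac34\tau,
\end{align*}
\[
B^1_{5/2}=\sigma\bigl(3\sigma^2-4(w+1)\delta+(w^2+2w-2)\tau\bigr).
\]
At $\tau=1$ these are, up to constants, the polynomials of \cite{CL15,Co13}. Call $\om$ {\em split\/} if either $\sigma=0$, or $\delta=0$ and $\sigma^2=\ep^2\tau$. The two cases are exclusive, and the first is the {\em self-adjoint\/} case.

\begin{lemma} \label{halves}
Fix $\om$, and let $a$ be sufficiently large.
\begin{enumerate}
\item[(i)] If $\om$ is not split, $\P(\om)^a$ is just infinite.
\item[(ii)] If $\om$ is split, $\P(\om)^a$ is the direct sum of two just infinite modules. The lowest weights of each fill one class modulo~$2$ for $\V$, and two classes $\{w,w+\oh\}$ modulo~$2$ for $\K$.
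\item[(iii)] For $\V$ and $\sigma=0$, the whole of $\P(\om)$ is the direct sum of two submodules, corresponding to the two classes modulo~$2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w\to w'$ if $v_{w'}\in\dU(\dg)v_w$. Submodules correspond to sets of weights closed under this partial order. A covering relation gives a non-split subquotient of length~2, so its jump is one of those in Lemma~\ref{jumps}. For the values of $r$ listed above, $w\to w+r$ if and only if $B_r\ne0$.

Choose $a$ so that none of the $B_r$ vanishes at a weight $\ge a$ unless it vanishes identically in $w$. No $B_2$ vanishes identically, so $w\to w+2$ for $w\ge a$. It remains to see which classes modulo~2 are joined.

For $\V$, only the jump~3 changes the class, and $B_3$ vanishes identically precisely when $\om$ is split. This also proves~(iii). For $\K$, take a class $w$ of type~0. By $B^0_{3/2}$ and $B^1_{5/2}$, it is joined to the class $w-\oh$ in both directions if $\sigma\ne0$, and in neither if $\sigma=0$. By $B^0_{5/2}$ and $B^1_{3/2}$, it is joined to the class $w+\oh$ in both directions unless $\delta=0$ and $\sigma^2=\frac14\tau$, and then in neither.
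\end{proof}

We call the just infinite modules in (i) and~(ii) {\em pseudodifferential tails.}

\section{Infinite length} \label{Infinite}

We now state the structure theorem. Like the results of the next section, it is proven in Section~\ref{Proofs}.

\begin{thm} \label{structure}
Let $M\in\C_n$ be finitely generated and of finite width. Then $M$ has a finite filtration each of whose successive quotients is either a tensor density module or a pseudodifferential tail. In particular, $M$ is Noetherian, and $m_{w+2}(M)=m_w(M)$ for all large $w$.
\end{thm}

Thus, modulo modules of finite length, every such module has finite length, and the simple objects are the pseudodifferential tails.

\section{Lengths $l\gg0$} \label{Long}

All constants in this section are independent of $n$. Recall that the Loewy length of a module is the least length of a filtration with semisimple quotients.

\begin{thm} \label{Loewy}
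For all positive integers $m$ and $k$ there is an $L$ with the following property. Every finite length module in $\C_n$ of width $\le m$ and Loewy length $\ge L$ has a subquotient equivalent either to a window $\P(\om)^{[a,a+2k)}$, or to a direct summand of such a window containing half of its composition factors.
\end{thm}

\subsection{Consecutive composition series}

Suppose that $M\in\C_n$ has the composition series of a pseudodifferential subquotient:
\begin{equation} \label{series}
\bigl\{\F_n,\,\F_{n+\ep},\,\ldots,\,\F_{n+(l-1)\ep}\bigr\}.
\end{equation}
Some hypothesis is needed to exclude modules such as direct sums. We call $M$ {\em $\kappa$-connected\/} if each non-zero lowest weight vector, of weight $w$ say, generates a submodule containing $M^{w+\kappa}$. For example, $M$ is 2-connected if in its $\ds$-decomposition all matrix entries with jumps $\frac32$, $2$, and $\frac52$ (for $\V$, jumps $2$ and~$3$) are non-zero. This holds for generic pseudodifferential subquotients.

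\medbreak\noindent{\bf Definition.}
A parameter $\om$ is {\em $k$-exceptional at $w$\/} if $\tau\ne0$ and in~(\ref{ab}) we have $\{\alpha,\beta\}=\{i,\,w+j\}$ for some $i,j\in\ep\bZ$ with $|i|,|j|\le k$.

\medbreak
For given $k$ and $w$, this singles out finitely many points of the plane.

\begin{thm} \label{rigid}
There is an integer $k_0$, and for all positive integers $\kappa$ and $k$ an integer $l_0$, such that the following holds. Let $M$ be $\kappa$-connected with composition series~(\ref{series}) and $l\ge l_0$. Then there is an $\om$ such that:
\begin{enumerate}
\item[(i)] $M^{[c,c+k)}\cong\P(\om)^{[c,c+k)}$ for some $c$.
\item[(ii)] $M\cong\P(\om)^{[n,n+l\ep)}$, unless $\om$ is $k_0$-exceptional at one of the $l$ weights in~(\ref{series}).
\end{enumerate}
\end{thm}

\subsection{Uniserial modules}

Letting $e_0$ act on the fiber of $\F_w$ by a Jordan block gives isotypic uniserial modules of every length. The next theorem describes all other long uniserial modules. It does not assume that $e_0$ is semisimple.

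\begin{thm} \label{uniserial}
There is an integer $l_1$ with the following property. Let $M$ be a uniserial $\dg$-module of finite length $\ge l_1$, composed of modules $\F_w$ (in any parities) with $2w\notin\bZ$, the weights $w$ not all equal. Then $\dg=\V$, and $M$ is a subquotient of $\P(\om)$ for some $\om$ with $\gamma=0$.
\end{thm}

\section{Proofs} \label{Proofs}

Let $R_r:=\bC[x_1,\ldots,x_r]$, let $\Lambda_r$ be its subring of symmetric polynomials, and let $\Delta_r:=\prod_{i<j}(x_i-x_j)$. Via $X$, we identify $\dg^{\ot r}$ with $R_r[\xi_1,\ldots,\xi_r]$. It is a direct sum of {\em components,} copies of $R_r$ indexed by the set of odd slots. Multiplication
\[
\Phi_r:\dg^{\ot r}\to\dU(\dg)
\]
is a $\dg$-map for the adjoint actions.

\subsection{Tensor products}

Here only $\V$ acts. The multiplication operators, the filtration by hyperplanes, and the use of the Artin--Rees lemma below are taken from \cite{FKK26}, where the Witt algebra version of Lemma~\ref{ideal}(ii) appears without the bound. We give proofs because we need the bounds. Identify $Y_0:=F_{\lambda_1}\ot\cdots\ot F_{\lambda_r}$ with $R_r$.

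\begin{lemma} \label{mult}
Suppose that no $\lambda_i$ is $0$ or $1$. Let $q\in\bC[x]$, and put $J:=\Delta_r^{16r}\prod_iq(x_i)^4$. For each $h\in\Lambda_r$, some element of\/ $\V_{q^2}\dU(\V_{q^2})$ acts on $Y_0$ as multiplication by $hJ$.
\end{lemma}

\begin{proof}
Directly from the definition, $\Phi_2\bigl((y-y')^2f(y,y')\bigr)$ acts on $F_\lambda$ as multiplication by $2\lambda(1-\lambda)f(x,x)$. Apply $\Phi_{2r}$ to the following polynomial in $y_1,y'_1,\ldots,y_r,y'_r$:
\[
h(y)\prod_i(y_i-y_i')^2q(y_i)^2q(y_i')^2
\prod_{i<j}\bigl[(y_i-y_j)(y_i-y'_j)(y'_i-y_j)(y'_i-y'_j)\bigr]^{4r}.
\]
The action on $Y_0$ is a sum over all assignments of the $2r$ variables to the $r$ tensor factors, and each term involves at most $2r$ derivatives of the polynomial. A term therefore vanishes if variables from different pairs go to the same factor. In the remaining terms the pairs go bijectively to the factors. The total is $r!\prod_i2\lambda_i(1-\lambda_i)$ times $hJ$.
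\end{proof}

\begin{lemma} \label{ideal}
\begin{enumerate}
\item[(i)] An ideal of $R_r$ which is stable under all the derivations $\sum_if(x_i)\partial_i$ and has a non-zero element of degree $j$ contains $\Delta_r^j$.
\item[(ii)] A submodule $S$ of $\Lambda_r\subset\V^{\ot r}$ having a non-zero element of degree $j$ contains $\Delta_r^{2j+16r}\Lambda_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cramer's rule the ideal is stable under each $\Delta_r\partial_i$. By induction, if it contains $u$ then it contains $\Delta_r^{|I|}\partial^Iu$ for each multi-index $I$. This gives~(i). Applying~(i) to $R_rS$ and averaging over permutations gives $\Delta_r^{2j}\in\Lambda_rS$. Now use Lemma~\ref{mult} with $q=1$.
\end{proof}

Let $q$ be quadratic, and let
\[
P=\prod_{i<j}(x_i-x_j)^{n_{ij}}\prod_{i,z}(x_i-z)^{n_{iz}},
\]
where $z$ runs over the distinct roots of $q$ and the exponents are in $\bN$. Then $Y:=PY_0$ is a $\V_q$-module. Call it {\em admissible\/} if no $\lambda_i$ is $0$ or~$1$, and if for every set $I$ of at least two indices,
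\[
\textstyle\sum_{i\in I}\lambda_i+\sum_{i<j\in I}n_{ij}\ \notin\ 1-\bN.
\]

\begin{lemma} \label{local}
Let $Y$ be admissible.
\begin{enumerate}
\item[(i)] If a character $\chi$ of\/ $\V_q$ occurs as a subquotient of $Y$, then $\chi(X_f)=\sum_z\nu_zf'(z)$. Here the indices can be distributed among the roots so that $\nu_z$ is congruent modulo $\bZ$ to the sum of the $\lambda_i$ assigned to $z$. In particular, $\chi=0$ if $q=x^2$.
\item[(ii)] There is a constant $C_r$, depending only on $r$, such that for $q=x^2$ every $\V_q$-invariant functional on $Y$ vanishes in degrees $>\deg P+C_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Multiplying in the linear factors $\ell$ of $J^k$ one at a time filters $Y/J^kY$ by layers $P'Y_0/P'\ell Y_0$, where $P\mid P'\mid PJ^k$. Write $n'_{ij}$ and $n'_{iz}$ for the exponents of $P'$. Dividing by the power of $\ell$ in $P'$ and restricting to $\ell=0$ identifies each layer with a module of the same form in $r-1$ variables, up to a twist:
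\begin{itemize}
\item If $\ell=x_i-x_j$, the two factors merge into one of weight $\lambda_i+\lambda_j+n'_{ij}$, and their other exponents add.
\item If $\ell=x_i-z$, the $i$th factor is replaced by the character $X_f\mapsto(\lambda_i+n'_{iz})f'(z)$, and $n'_{ij}$ is added to $n'_{jz}$.
\end{itemize}
Both operations preserve admissibility.

For~(i), let $Y'/Y''$ be the subquotient. As $\chi$ kills $\V_{q^2}$, Lemma~\ref{mult} gives $J\Lambda_rY'\subset Y''$. The Artin--Rees lemma over $\Lambda_r$ gives $\Lambda_rY'\cap J^kY\subset J\Lambda_rY'$ for some $k$. Hence $\chi$ occurs in $Y/J^kY$, and so in a layer.

For~(ii), we may take the functional to be homogeneous and non-zero. By Lemma~\ref{mult} it kills $JY$, so it induces a non-zero invariant functional on a layer of $Y/JY$. The twist is trivial because $f'(0)=0$. Thus $C_r:=C_{r-1}+\deg J$ suffices.
\end{proof}

\subsection{A uniform identity}

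\begin{prop} \label{identity}
For each $m$ there is an $N$ such that $\Phi_5(\Delta_5^N\dg^{\ot5})$ kills every module in $\C_n$ of width $\le m$.
\end{prop}

\begin{proof}
First let $\dg=\V$. Consider a window $M^{[a,a+l)}$, and let $u\in\Lambda_5$ be homogeneous of degree $j$. Then $\Phi_5(u)$ acts by a matrix of size $\le ml$, whose entries are homogeneous differential operators of prescribed degrees and of order $\le l+4$. Such matrices form a space of dimension $\le(ml)^2(l+5)$, while the space of such $u$ has dimension of order $j^4$. So there is a $j=O(l^{3/4})$, depending only on $m$ and $l$, such that the window is killed by $\Phi_5(u)$ for some $u\ne0$ of degree~$j$.

Put $N:=2j+80$. By Lemma~\ref{ideal}(ii), $\Phi_5(\Delta_5^N\Lambda_5)$ kills the window. The bracket $\V\ot\V\to\V$ kills the multiples of $(x_1-x_2)^2$, so $\Phi_5$ is permutation invariant on $\Delta_5^2R_5$ (as noted in \cite[Lemma~2.1]{Pe26}). Hence
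\[
A:=\Phi_5(\Delta_5^NR_5)
\]
kills every window $M^{[a,a+l)}$. Since $N=O(l^{3/4})$, we may fix $l>10N+C_6$.

Suppose that $k\ge l$ and that $A$ kills all windows $M^{[a,a+k)}$. On $M^{[a,a+k+1)}$, it then kills the tail beginning at $a+1$ and takes values in the tail beginning at $a+k$. If it does not act by zero, we obtain a non-zero $\V$-map
\[
\Delta_5^N\,F_{-1}^{\ot5}\ot F_a\ \to\ F_{a+k}.
\]
Following it by evaluation at $0$ gives a $\V_{x^2}$-invariant functional which is non-zero in polynomial degree $k+5$. The source is admissible, as $N\ge4$ and $a\notin\bZ$, and $\deg\Delta_5^N=10N$. This contradicts Lemma~\ref{local}(ii). By induction $A$ kills all windows, and hence kills $M$.

Now let $\dg=\K$. Under $\V$, the even and odd parts of $M$ have width $\le2m$. So the $\K$-submodule $S$ of those $u\in\K^{\ot5}$ with $\Phi_5(u)M=0$ contains $\Delta_5^N\V^{\ot5}$, for an $N$ depending only on $m$. Suppose that $S$ contains $\Delta_5^{N'}$ times some component, and let $i$ be an even slot of that component. Write
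\[
h:=(y-x_i)\textstyle\prod_{j\ne i}(y-x_j)^2=\sum_kb_k(x)y^k.
\]
For $u$ in that component and divisible by $\Delta_5^{N'}$, the element $\sum_kg_{k-1/2}(b_ku)$ is in $S$. Up to non-zero constants, an odd slot $j$ contributes $hu|_{y=x_j}$ to it, and an even slot $j$ contributes $(\partial_y-\oh\partial_{x_j})(hu)|_{y=x_j}$. Only the slot $i$ survives, giving a non-zero multiple of $\prod_{j\ne i}(x_i-x_j)^2\xi_iu$. Five such steps give $\Delta_5^{N+10}\K^{\ot5}\subset S$.
\end{proof}

\subsection{Just infinite modules}

We will use Lie's theorem for superalgebras \cite[Section~5.2]{Ka77}: if $\mathfrak a$ is finite dimensional and solvable and $[\mathfrak a_{\rm odd},\mathfrak a_{\rm odd}]\subset[\mathfrak a_{\rm even},\mathfrak a_{\rm even}]$, then its finite dimensional irreducible modules are 1-dimensional. By~(\ref{derived}), this applies to $\dg_q/\dg_{q^k}$ and its quotients.

\begin{prop} \label{points}
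Every just infinite module $M$ of finite width has a tail equivalent to a pseudodifferential tail.
\end{prop}

\begin{proof}
By Lemma~\ref{halves}, it suffices to embed a non-zero submodule of $M$ in some $\P(\om)$. By Lemma~\ref{fg}, the tails of $M$ are just infinite. Let $d$ be minimal such that, for some $N\ge2$,
\begin{equation} \label{minimal}
\Phi_{d+1}\bigl(\Delta_{d+1}^N\,\dg^{\ot(d+1)}\bigr)
\end{equation}
kills a tail of $M$. It exists by Proposition~\ref{identity}, and $d\ge1$. Replace $M$ by that tail.

\smallbreak{\em Step 1: the line at infinity.}
Suppose that $M/\dg_{x^{dN}}M$ is infinite dimensional. It is a finitely generated graded module over the finite dimensional nilpotent algebra $\dg_{x^2}/\dg_{x^{dN}}$, so it is Noetherian. Choose an infinite dimensional graded quotient $E$ whose non-zero graded submodules all have finite codimension. Let $z\in\dg_{x^2}$ be a homogeneous element of greatest weight acting non-trivially on $E$.

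The action of $z$ supercommutes with $\dg_{x^2}$, so its kernel and image are graded submodules. The image is non-zero, hence infinite dimensional, so the kernel is zero. If $z$ were odd, $z^2=\oh[z,z]$ would act by zero, so $z$ is even. As $E/zE$ is finite dimensional, $E$ is free of finite rank over $\bC[z]$. By Lie's theorem, $E/(z-1)E$ has a quotient $\bC_\chi$, and $\chi(z)=1$.

Lemma~\ref{basic} now gives a non-zero map $M\to\P(\om)$ with $\tau=0$. If it were not injective, its image would have finite length, so $\chi$ would occur in some $F_w$. Lemma~\ref{local}(i) excludes this. From now on we may therefore assume that $M/\dg_{x^{dN}}M$ is finite dimensional.

\smallbreak{\em Step 2: the cover.}
Put $R:=R_d$, $B:=R[\xi_1,\ldots,\xi_d]$, $\Delta:=\Delta_d$, and $T:=\dg^{\ot d}$. The algebra $\dg$ acts on $B$ by derivations, compatibly with the $B$-module structure of $T$. The ideal $\dd:=\prod_{i<j}(x_i-x_j,\,\xi_i-\xi_j)$ is $\dg$-stable, and $\Delta^kB\subset\dd^k\subset\Delta^{k-1}B$. Hence
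\[
\varinjlim_k\,\Hom_\bC(\dd^kT,M)
\]
has compatible actions of $B$ and $\dg$, and $\Delta$ acts injectively on it. There is a $\dg$-map $\iota$ from $M$ to this space, given by $\iota(v)(u):=(-1)^{|u||v|}\Phi_d(u)v$.

The map $\iota$ is injective. Otherwise its kernel would contain a tail, whose finitely many generators would all be killed by one $\Phi_d(\dd^kT)$. The vectors killed by $\Phi_d(\dd^kT)$ form a submodule, so this would contradict the minimality of $d$. Set
\[
\E:=B\,\iota(M).
\]

Identify $R\ot\dg$ with $R[y,\eta]$. For $h=\sum_kb_k\ot X_k$ in this space, let $\rho(h)$ be the operator $\sum_kb_kX_k$ on $\E$. Put $\pi:=\prod_i(y-x_i)$. We claim that
\begin{equation} \label{jets}
\rho(h)=0\quad\mbox{whenever $\pi^N$ divides $h$.}
\end{equation}
Indeed, $\rho(h)$ kills $\iota(M)$, because~(\ref{minimal}) kills $M$ and $\Delta_{d+1}=\pm\Delta\pi$. It also supercommutes with $B$, because the derivation $\sum_kb_kX_k$ of $B$ depends only on the 1-jets of $h$ at the points $y=x_i$.

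Since $\pi\equiv y^d$ modulo the $x_i$, (\ref{jets}) shows that the quotient of $\E$ by the augmentation ideal of $B$ is a quotient of $M/\dg_{x^{dN}}M$. The weights of $\E$ are bounded below, so $\E$ is finitely generated over $R$ by the graded Nakayama lemma. If $d=1$, the weight spaces of $\E$ then have bounded dimension, which is false for $M$. Thus $d\ge2$.

The $R$-torsion submodule of $\E$ is $\V$-stable, and so is its annihilator, a non-zero ideal. By Lemma~\ref{ideal}(i) this ideal contains a power of $\Delta$. Therefore $\E$ is torsion free.

\smallbreak{\em Step 3: there are two points.}
By Hermite interpolation there are $c_{ik}\in R[\Delta^{-1}][y]$ such that for all $f\in\bC[y]$,
\[
f(y)\equiv\textstyle\sum_i\sum_{k<N}f^{(k)}(x_i)\,c_{ik}\pmod{\pi^N}.
\]
By~(\ref{jets}), $X_f$ acts on $\E[\Delta^{-1}]$ as $\sum f^{(k)}(x_i)\rho(c_{ik})$, and $X_{\xi f}$ acts as $\sum f^{(k)}(x_i)\rho(\eta c_{ik})$. Multiply $d$ such expressions and move the functions to the left by the Leibniz rule. For $u$ in a fixed component of $T$ we obtain a finite sum
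\[
\Phi_d(u)=\textstyle\sum_{s,I}\,(\partial^Iu)(x_{s(1)},\ldots,x_{s(d)})\,A_{s,I},
\]
where $s$ runs over the self-maps of $\{1,\ldots,d\}$ and the operators $A_{s,I}$ do not depend on $u$. If a high enough power of $\Delta$ divides $u$, only permutations $s$ contribute.

Fix $0\ne v\in M$. As $\iota(v)\ne0$, there is such a $u$ with $\Phi_d(u)v\ne0$. For symmetric $h$ the formula gives
\[
\iota\bigl(\Phi_d(hu)v\bigr)=\textstyle\sum_I(\partial^Ih)\,a_I,
\]
with $a_I\in\E[\Delta^{-1}]$ independent of $h$ and $a_0\ne0$. Apply an $R$-linear map to $\bC(x_1,\ldots,x_d)$ which does not kill $a_0$, and clear denominators. The result is a non-zero polynomial differential operator applied to $h$. Write this operator as
\[
\textstyle\sum_{K\in\bZ^d}x^Kp_K(x_1\partial_1,\ldots,x_d\partial_d),
\]
and let $K$ be lexicographically greatest with $p_K\ne0$. If $I$ is a partition with $p_K(I)\ne0$, the image of the corresponding monomial symmetric function has leading monomial $x^{I+K}$.

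Consequently, on symmetric polynomials of degree $\le j$, the map $h\mapsto\Phi_d(hu)v$ has rank at least a positive constant times $j^d$ for large $j$. As $M$ has finite width, the weight spaces containing the image have total dimension $O(j^2)$. Hence $d=2$.

\smallbreak{\em Step 4: the embedding.}
Put $q:=x^2-\frac14$. Let $\dm\subset B$ be the ideal generated by the coordinates $x_1-\oh$, $x_2+\oh$, $\xi_1$, $\xi_2$, which we denote by $t_a$. Then $E:=\E/\dm\E$ is a finite dimensional $\dg_q$-module, killed by $\dg_{q^N}$ because of~(\ref{jets}).

No non-zero $\dg$-submodule $M'$ of $M$ maps to zero in $E$. To see this, choose $X_a\in\dg$ with $X_a(t_b)\equiv\delta_{ab}$ modulo $\dm$. The operator $\sum_at_aX_a$ acts on $\dm^k\E/\dm^{k+1}\E$ by~$k$. If $\iota(M')\subset\dm^k\E$ with $k\ge1$, this operator carries $\iota(M')$ into $\dm^{k+1}\E$, and so $\iota(M')\subset\dm^{k+1}\E$. But $\bigcap_k\dm^k\E=0$ by Krull's theorem, as $\E$ is finitely generated and torsion free over $R$.

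By Lie's theorem, $E$ has a flag of submodules $E_i$ with 1-dimensional quotients $E_i/E_{i+1}$. Let $M_i$ be the largest $\dg$-submodule of $M$ mapping into $E_i$, and choose $i$ with $M_i\ne0=M_{i+1}$. By Lemma~\ref{basic}, the map $M_i\to E_i/E_{i+1}$ induces a map $M_i\to\P(\om)$ with $\tau=1$. Its kernel is $M_{i+1}=0$.
\end{proof}

\subsection{Limits} \label{limits}

Suppose that the weights of $M$ are bounded below. Its {\em truncation\/} at $b$ consists of its weight spaces of weight $<b$, together with the maps between them given by the $e_k$ and $g_r$. By PBW, a graded subspace of the truncation stable under these maps is the truncation of the submodule it generates. It follows that such subspaces correspond bijectively to the submodules of $M/M^b$. Applying this to graphs, we see that maps of truncations correspond to homomorphisms $M/M^b\to M'/M'^b$.

Now let $M_s\in\C_{n_s}$, $s\in\bN$, have width $\le m$ and weights $\ge n_s$. Fix a non-principal ultrafilter on $\bN$. The ultrapower of $\bC$ is algebraically closed, of characteristic zero, and of the cardinality of $\bC$, so we may identify it with $\bC$. The class $n$ of $(n_s)$ satisfies $2n\notin\bZ$. Define the {\em limit\/} $M\in\C_n$ by taking its $(n+j)$-weight space to be the ultraproduct of the $(n_s+j)$-weight spaces of the $M_s$. It has width $\le m$. By Lemma~\ref{basic}(iii), the limit of modules $\P(\om_s)^{n_s}$ is $\P(\om)^n$, where $\om$ is the class of $(\om_s)$.

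For fixed $j$, the truncation at $n+j$ is a finite collection of matrices. So by \L o\'s's theorem, an assertion that the window $M^{[n,n+j)}$ is generated by given vectors, or splits, or has a subquotient equivalent to a summand of a window of $\P(\om)$, holds if and only if the corresponding assertion holds for almost all $M_s$. We refer to this as {\em transfer.} When forming limits we reverse parities if necessary, so that the least weight may be called $n_s$.

\subsection{Vanishing of extensions}

\begin{lemma} \label{injective}
If $\om$ is not $k$-exceptional at $w$ for any $k$, then $\Ext^1_{\dg_q}(\F_w,\bC_\chi)=0$.
\end{lemma}

\begin{proof}
Under $\V_q$, both $\F_w$ and $\dn_q\ot\F_w$ are sums of admissible modules. Indeed, $\dn_q=q^2F_{-1}\oplus qF_{-1/2}$ and $2w\notin\bZ$. By Lemma~\ref{local}(i), $\chi$ occurs in neither; recall that $\chi\ne0$ if $\tau=0$. So it does not occur in their subquotients $H_i:=H_i(\dn_q,\F_w)$, $i=0,1$. The Hochschild--Serre sequence gives the exact sequence
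\[
\Ext^1_{\dg_q/\dn_q}(H_0,\bC_\chi)\to\Ext^1_{\dg_q}(\F_w,\bC_\chi)\to\Hom_{\dg_q}(H_1,\bC_\chi).
\]
The last term is zero. So is the first, because $\dg_q/\dn_q$ is abelian and $H_0$ is finite dimensional by Lemma~\ref{mult}.
\end{proof}

\begin{lemma} \label{vanishing}
There is an integer $k_0\ge7$ with the following property. If $a\le w<b$ and $\om$ is not $k_0$-exceptional at $w$, then
\begin{enumerate}
\item[(i)] $\Ext^1(\F_w,\P(\om)^{[a,b)})=0$ provided that $b-w\ge k_0$;
\item[(ii)] $\Ext^1(\P(\om)^{[a,b)},\F_w)=0$ provided that $w-a\ge k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that for each $s\ge7$, (i) fails with $k_0=s$, and let $E_s$ be a non-split extension with data $\om_s$, $w_s$ showing this. Replace $E_s$ by its tail at $w_s$, which is still non-split. By Lemma~\ref{jumps}, its window $[w_s,w_s+7)$ is also a non-split extension of $\F_{w_s}$.

The limit $E$ is an extension of $\F_w$ by $\P(\om)^w$. For each $k$, being $k$-exceptional at $w$ is a constructible condition over $\bQ$, so $\om$ is not $k$-exceptional at $w$ for any $k$. By Lemma~\ref{injective}, $\phi$ extends from $\P(\om)^w$ to a $\dg_q$-map on $E$. The induced map $E\to\P(\om)$ has image in $\P(\om)^w$ and is the identity there. Thus $E$ splits, and transfer gives a contradiction.

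Part~(ii) follows from~(i) and Lemma~\ref{dual}, after increasing $k_0$ by~$1$.
\end{proof}

The next result shows that one pseudodifferential window controls the whole module.

\begin{prop} \label{propagate}
Let $M=M^{[a,b)}$ have finite length, and let $a\le c<c'\le b$ with $c'-c\ge k_0$. Suppose that $M^c$ is generated by its vectors of weight $<c'$, and that it meets every non-zero submodule of $M$ non-trivially. Let $H$ be a direct summand of $\P(\om)^{[a,b)}$, where $\om$ is not $k_0$-exceptional at any weight in $[a,b)$. If $M^{[c,c')}\cong H^{[c,c')}$, then $M$ is a subquotient of $H$.
\end{prop}

\begin{proof}
By Lemma~\ref{vanishing}(ii), $\Ext^1(H^c,M^{c'})=0$. So the map $H^c\to M^{[c,c')}$ lifts to $M^c$. The lift is surjective by the generation hypothesis, and its kernel $S$ lies in $H^{c'}$. Put $Q:=H/S$, so that $M^c\cong Q^c$.

Let $a\le w<c$. Then $\Ext^1(\F_w,Q^{c'})=0$ by Lemma~\ref{jumps}. Also $\Ext^1(\F_w,Q/Q^{c'})=0$ by Lemma~\ref{vanishing}(i), as $Q/Q^{c'}=H^{[a,c')}$. Hence $\Ext^1(M/M^c,Q)=0$, and the embedding $M^c\to Q$ extends to $M$. The kernel of the extension meets $M^c$ trivially, so it is zero.
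\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{structure}]
We use induction on
\[
\nu(M):=\limsup_{w\to\infty}\textstyle\sum_{w\le w'<w+2}m_{w'}(M).
\]
If $\nu(M)=0$, then $M$ has finite length. Otherwise choose a just infinite quotient $M/M'$. By Proposition~\ref{points} it has a tail $H$ which is a pseudodifferential tail, a summand of some $\P(\om)^a$. In particular $\nu(M')<\nu(M)$, so it remains only to see that $M'$ is finitely generated.

In any extension of $H$ by $\F_w$, the tail at $w+\ep$ meets $\F_w$ trivially. So the extension is pulled back from $H^{[a,w+\ep)}$. The fixed parameter $\om$ is $k_0$-exceptional at only finitely many weights, so Lemma~\ref{vanishing}(ii) gives $\Ext^1(H,\F_w)=0$ for large $w$. By Lemma~\ref{jumps} the same is true with $M/M'$ in place of $H$, and Lemma~\ref{fg}(i) applies.

The last sentence of the theorem holds for each quotient in the filtration, by Lemmas~\ref{fg} and~\ref{halves}, and hence for $M$.
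\end{proof}

\begin{proof}[Proof of Theorem~\ref{Loewy}]
Suppose that there are counterexamples $M_s$ of Loewy length $\ge s$. The Loewy length of a sum of submodules is the greatest of their Loewy lengths, so we may assume that $M_s$ is generated by one lowest weight vector. Its composition factors have at least $s$ distinct weights. By Lemma~\ref{jumps}, consecutive ones differ by at most~$6$, since otherwise a tail would split off.

The limit is therefore cyclic, of finite width, and of infinite length. By Theorem~\ref{structure} it has a pseudodifferential tail as a subquotient. Transfer of a window of that tail gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Take $k_0$ from Lemma~\ref{vanishing}. We may assume that $k>\max(k_0,\kappa)$. A limit of $\kappa$-connected modules with series~(\ref{series}) and lengths tending to infinity is just infinite, with $m_w=1$ for all $w\ge n$. By Proposition~\ref{points} it has a tail equivalent to some $\P(\om)^c$. Transfer shows that~(i) cannot fail for arbitrarily large $l$.

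If $\om$ is not exceptional in the sense of~(ii), Proposition~\ref{propagate} applies with $c'=c+k$ and $H=\P(\om)^{[n,n+l\ep)}$. So $M$ is a subquotient of $H$, and the two have the same length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniserial}]
Let $w_1,\ldots,w_l$ be the weights of the composition factors of $M$, from top to bottom. The action of $e_0$ is locally finite, and its nilpotent part $\theta$ is a $\dg$-endomorphism. It vanishes on any subquotient of length~2 whose factors have different weights. Such a subquotient is non-split, so it lies in some $\C_n$, and Lemma~\ref{jumps} gives $w_1\le\cdots\le w_l$.

If $\theta\ne0$, it identifies a proper quotient of $M$ with a submodule. Then $w_i=w_{i+k}$ for some $0<k<l$ and all $i\le l-k$, so all the $w_i$ are equal. Hence $\theta=0$, and $M$ lies in some $\C_n$. By Lemma~\ref{jumps} it has width~1, and $\ep<w_{i+1}-w_i\le6$.

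Suppose that there are counterexamples $M_s$ with lengths tending to infinity. In their limit, each non-zero lowest weight vector generates the tail at its weight, so the limit is just infinite. By Proposition~\ref{points}, one of its tails is a pseudodifferential tail. No two of its composition factors have weights differing by $\ep$, so Lemma~\ref{halves} forces $\dg=\V$ and $\om$ to be split.

If $\sigma\ne0$, then $\tau\ne0$ and we may take $(\alpha,\beta)=(0,1)$. The exponents of $x-y$ in Section~\ref{kernels} lie in $n+\bZ$, so they are non-zero. The de Rham differential $\partial_x$ is therefore an equivalence onto the kernels with $(\alpha,\beta)=(1,1)$. Thus we may assume that $\sigma=0$.

By transfer and Lemma~\ref{halves}(iii), for almost all $s$ we have $M_s^{[c,c+k_0)}\cong H^{[c,c+k_0)}$. Here $c$ is the weight of a composition factor of $M_s$, and $H$ is a direct summand of some $\P(\om_s)$ with $\sigma_s=0$. Such a parameter is never exceptional, because either $\tau_s=0$ or $\alpha=\beta$, and the weights are not integers. By Proposition~\ref{propagate}, $M_s$ is a subquotient of $\P(\om_s)$, a contradiction.
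\end{proof}

\section{Remarks on the exceptional cases} \label{Remarks}

Lemma~\ref{injective} does fail at some exceptional points. Take $\dg=\V$, $\tau=1$, and $(\alpha,\beta)=(w,2)$. The Gelfand--Fuchs cocycle gives the $\V_q$-cocycle
\[
X_f\ot h\ \mapsto\ f'''(-\oh)\,h(\oh)
\]
on $\V_q\ot F_w$. Every coboundary vanishes on the multiples of $(x_1-x_2)^2q(x_1)^2$, and this cocycle does not. We have not classified the modules lying over the finite exceptional set of Theorem~\ref{rigid}.

Three other matters remain open. We have not treated the classes $2n\in\bZ$, which contain the resonant modules. We do not know the least values of $l_0$ and $l_1$. Finally, our proof of Proposition~\ref{identity} depends on the bound on the width, and we do not know whether Theorem~\ref{Loewy} holds without it.

\end{document}
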